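\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The optimal constant in the Hoffmann-J{\o}rgensen inequality]{On the optimal constant in the Hoffmann-J{\o}rgensen inequality for Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

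\begin{abstract}
Adamczak and Kutek described the Orlicz spaces in which the Hoffmann-J{\o}rgensen inequality holds for Banach space valued summands. We estimate the best constant, for every pair of normalized Orlicz functions, by an explicit expression. The expression is accurate up to a universal factor. For a single Orlicz function this factor tends to one, uniformly and at a rate which we determine, as the constant grows. An analogous result holds in rearrangement invariant spaces, where the constant is governed by the Kruglov operator.

In $L_p$ the best constant is $\frac{2p}{e\ln(2p)}(1+O(\ln^{-2}p))$, and it is asymptotically half as large for centered summands. As applications we find the best target space for an arbitrary Orlicz function, characterize the Orlicz spaces with the Kruglov property, and answer a question of Adamczak and Kutek on concentration of convex functions.
\end{abstract}

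\maketitle

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent random variables with values in a Banach space $(F,\|\cdot\|)$, and put
\[
S=\sum_{i=1}^nX_i,\qquad M=\max_{i\le n}\|X_i\|.
\]
A classical theorem of Hoffmann-J{\o}rgensen \cite{HJ} states that for every $p\ge1$ there is a constant $D$, depending only on $p$, such that
\begin{equation}\label{eq:HJp}
\|S\|_p\le D\big(\|S\|_1+\|M\|_p\big).
\end{equation}
Talagrand \cite{T89} showed that the best $D$ is of order $p/\ln p$, as in Rosenthal's inequality on the line \cite{JSZ}. He also proved the inequality
\begin{equation}\label{eq:HJPsi}
\|S\|_\Psi\le D\big(\|S\|_1+\|M\|_\Psi\big)
\end{equation}
for a class of exponential Orlicz norms. Chamakh, Gobet and Liu \cite{CGL} treated norms of log-Weibull type. Finally, Adamczak and Kutek \cite[Remark 3.1 and Theorem 3.2]{AK} proved that \eqref{eq:HJPsi} holds with some finite $D$ if and only if there is $A\ge1$ such that
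\begin{equation}\label{eq:cond}\tag{HJ}
\Psi(su)\le\big(s\Psi(u)\big)^{As}\qquad\text{for all }s,u\ge A.
\end{equation}
Their theorem does not identify the size of $D$. As they point out, their argument does not give the order $p/\ln p$ in \eqref{eq:HJp}.

Several quantitative results are known in related settings. Klass and Nowicki \cite{KN} proved a tail inequality of Poisson type for symmetric vectors. Hitczenko and Montgomery-Smith \cite{HM} gave a version without symmetry and applied it in rearrangement invariant spaces. For real summands, Astashkin and Sukochev \cite{AS05,AS10}, following Kruglov \cite{Kr} and Braverman \cite{Br}, showed that the best constant in Rosenthal's inequality in such a space is comparable to the norm of the compound Poisson (Kruglov) operator. All these estimates lose a constant factor. Exact results are available for Rosenthal's inequality in $L_p$ on the line, see \cite{Ut}, \cite{Chen} and the references there. In that case the constant behaves like $p/(e\ln p)$, see e.g.\ \cite{NO}. The comparison with Poisson laws in \cite{Ut,Chen} uses convexity of the second derivative of $|x|^p$, and so it does not apply to a general norm or a general Orlicz function.

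This leaves the problem of finding the best constant in \eqref{eq:HJPsi} as a function of $\Psi$. We prove that, under the normalization $\Psi(1)=1$, it is comparable with universal constants to
\[
H=\sup_{s,v\ge1}\frac{s\big(\Psi^{-1}(v)+1\big)}{\Psi^{-1}\big((sv)^s\big)},
\]
and that for large $H$ it equals
\[
H\Big(1+O\Big(\frac{\ln\ln H}{\ln H}\Big)\Big),
\]
uniformly in $\Psi$. The error term cannot be improved. For centered summands the same holds with the term $+1$ deleted. In both cases real variables are asymptotically extremal. We allow different Orlicz functions on the two sides, and we prove a corresponding statement for rearrangement invariant spaces. The upper bounds come from a stochastic domination of $\|S\|$ by a compound Poisson variable, with a multiplicative constant arbitrarily close to one.

Section \ref{sec:notation} fixes the notation. The main results and examples are stated in Section \ref{sec:main} and the applications in Section \ref{sec:appl}. Section \ref{sec:proofs} contains the proofs.

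\section{Notation and preliminaries}\label{sec:notation}

The letters $C,c$ stand for positive \emph{universal} constants, which may change from one occurrence to the next. Throughout, $\delta\in(0,1/2]$, and $L_\delta$ denotes a quantity of the form $\delta^{-C/\delta}$, with the same convention about $C$. We put
\[
\omega(t)=\frac{\ln\ln(t+16)}{\ln(t+16)},\qquad t\ge0.
\]
Random vectors take values in separable subspaces. For real random variables, $f\preceq g$ means that $\p(f>t)\le\p(g>t)$ for all $t$. By $N_\lambda$ we denote a Poisson variable with mean $\lambda$. For a random variable $f\ge0$ we set
\[
\Pi_\lambda f=f_1+\ldots+f_{N_\lambda},
\]
where the $f_j$ are copies of $f$, independent of each other and of $N_\lambda$. The map $\Pi_1$ is the Kruglov operator.

By an \emph{r.i.\ space} we mean a rearrangement invariant Banach function space $\cX$ on $[0,1]$ with the Fatou property and with $\|1\|_\cX=1$. For a random vector $X$ on any probability space, $\|X\|_\cX$ is the norm of a function distributed as $\|X\|$. We use the following standard facts, see \cite[Chapters 2 and 3]{BS} and \cite[Chapter 1]{Br}. Conditional expectations are contractions in $\cX$, and in particular $\|f\|_1\le\|f\|_\cX$. The norm is lower semicontinuous under convergence in distribution. For $f,g\ge0$ and $A\ge1$,
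\begin{equation}\label{eq:dilation}
\p(f>t)\le A\,\p(g>t)\ \text{ for all }t\ge0\quad\Longrightarrow\quad\|f\|_\cX\le A\|g\|_\cX.
\end{equation}
For two r.i.\ spaces let $J(\cX,\cY)=\sup\{\|f\|_\cY:\|f\|_\cX\le1\}\in[1,\infty]$. Thus $J(\cX,\cX)=1$.

An \emph{Orlicz function} is a convex, strictly increasing $\Psi\colon[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$. The space $L_\Psi$ carries the norm $\|X\|_\Psi=\inf\{a>0:\E\Psi(\|X\|/a)\le1\}$. We call $\Psi$ \emph{normalized} if $\Psi(1)=1$, and then $L_\Psi$ is an r.i.\ space. Any $\Psi$ becomes normalized after the substitution $x\mapsto x_0x$, where $x_0=\Psi^{-1}(1)$. This multiplies the norm by $x_0$, so it only fixes the relative weight of the two terms in \eqref{eq:HJPsi}, and it does not affect \eqref{eq:cond}. We write $\Psi$ instead of $L_\Psi$ in the arguments of $J$ and of similar symbols. For normalized $\Psi,\Phi$,
\begin{equation}\label{eq:J}
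J_0\le J(\Psi,\Phi)\le2J_0,\qquad\text{where }J_0=\sup_{v\ge1}\frac{\Psi^{-1}(v)}{\Phi^{-1}(v)}.
\end{equation}
Indeed, the first inequality follows by testing on indicators, and the second from $\Phi(x/J_0)\le1+\Psi(x)$.

A parameter $\kappa\in\{0,1\}$ will distinguish centered summands from general ones. A finite sequence of independent integrable random vectors is always called \emph{$1$-admissible}. It is \emph{$0$-admissible} if all the vectors have mean zero. Let $D_\kappa(\cX,\cY)\in(0,\infty]$ be the least $D$ such that
\begin{equation}\label{eq:HJgen}
\|S\|_\cY\le D\big(\|S\|_1+\|M\|_\cX\big)
\end{equation}
for all $\kappa$-admissible sequences in all Banach spaces. Let $D_\kappa^\R(\cX,\cY)$ be the corresponding constant for bounded real variables, which for $\kappa=0$ are in addition required to be i.i.d.\ and symmetric. The best constant in \eqref{eq:HJPsi} is $D_1(\Psi,\Psi)$.

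\section{Main results}\label{sec:main}

\subsection{The optimal constant in Orlicz spaces}

For normalized Orlicz functions $\Psi,\Phi$ define
\begin{equation}\label{eq:H}
H_\kappa(\Psi,\Phi)=\sup_{s,v\ge1}\frac{s\big(\Psi^{-1}(v)+\kappa\big)}{\Phi^{-1}\big((sv)^s\big)}.
\end{equation}
Clearly $H_0\le H_1\le2H_0$.

\begin{theorem}\label{thm:orlicz}
Let $\Psi,\Phi$ be normalized Orlicz functions and $\kappa\in\{0,1\}$. Denote by $H$, $J$, $D$, $D^\R$ the values of $H_\kappa$, $J$, $D_\kappa$, $D^\R_\kappa$ at $(\Psi,\Phi)$. Then
\begin{equation}\label{eq:order}
cH\le D^\R\le D\le CH.
\end{equation}
If $H<\infty$, then
\begin{equation}\label{eq:asymp}
\big(1-C\omega(H/J)\big)H\le D^\R\le D\le\big(1+C\omega(H/J)\big)H,
\end{equation}
and every $\kappa$-admissible sequence satisfies
\begin{equation}\label{eq:refined}
\|S\|_\Phi\le H\|M\|_\Psi+C\omega(H/J)\,H\big(\|S\|_1+\|M\|_\Psi\big).
\end{equation}
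\end{theorem}

\begin{remark}\label{re:HJ}
For $\Phi=\Psi$ we have $J=1$, and \eqref{eq:order} contains the theorem of Adamczak and Kutek. To see this, note that $H_0(\Psi,\Psi)$ is the least $h$ such that
\[
\Psi(su/h)\le\big(s\Psi(u)\big)^s\qquad\text{for all }s,u\ge1.
\]
This inequality implies \eqref{eq:cond} with $A=2h$. Conversely, \eqref{eq:cond} implies it with $h=2A\Psi(A)$. The case $s\le h$ is trivial. For $s>h$ apply \eqref{eq:cond} to the pair $s/(2A)$, $\max(u,A)$, and use $\Psi(\max(u,A))\le\Psi(A)\Psi(u)$.
\end{remark}

\subsection{Rearrangement invariant spaces and Poisson domination}

For r.i.\ spaces $\cX,\cY$ let
\[
K_\kappa(\cX,\cY)=\sup\big\{\|\Pi_1(f+\kappa\essinf f)\|_\cY:\ f\ge0,\ \|f\|_\cX\le1\big\}.
\]
Thus $K_0$ is the norm of the Kruglov operator from $\cX$ to $\cY$, and $K_0\le K_1\le2K_0$.

\begin{theorem}\label{thm:ri}
The assertions \eqref{eq:order}--\eqref{eq:refined} hold for any r.i.\ spaces $\cX,\cY$ in place of $L_\Psi,L_\Phi$, with $H$ replaced by $K_\kappa(\cX,\cY)$.
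\end{theorem}

The analogue of \eqref{eq:order} is a vector-valued counterpart of \cite[Theorem 1]{AS10}, and it is close in spirit to \cite{KN,HM}. The main point of Theorem \ref{thm:ri} is that asymptotically no factor is lost. This rests on the following distributional inequality.

\begin{theorem}\label{thm:domination}
Consider a $\kappa$-admissible sequence and $\delta\in(0,1/2]$. Put $w=\|S\|_1+\|M\|_1$ and $\tau=\min\{t\ge0:\p(M\le t)\ge\delta\}$. Then
\[
\|S\|\preceq(1+\delta)^2\,\Pi_{2/\delta}(M+\kappa\tau+\delta w)+\delta^{-C/\delta}w.
\]
\end{theorem}

The term $\kappa\tau$ has a simple source. Take many variables that equal $-1$ with probability close to one and $+1$ otherwise, and add to each of them a deterministic summand $+1$. Then $M=1$, but $S$ is close in law to \emph{twice} a Poisson variable.

\subsection{Examples}\label{sec:examples}

Let first $\Psi(x)=\Phi(x)=x^p$ with $p$ large, and put $\epsilon_p=\ln\ln p/\ln p$. The supremum over $v$ in \eqref{eq:H} is attained at $v=1$, so $H_\kappa=(1+\kappa)\sup_{s\ge1}s^{1-s/p}$. For a lower bound take $s=p/\ln p$. For an upper bound note that $s^{1-s/p}\le s$, and that for $s\ge s_0=p/\ln^2p$ we have $s^{1-s/p}\le s\,s_0^{-s/p}\le p/(e\ln s_0)$. This gives
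\begin{equation}\label{eq:Hp}
(1+\epsilon_p)\frac{(1+\kappa)p}{e\ln p}\le H_\kappa\le(1+C\epsilon_p)\frac{(1+\kappa)p}{e\ln p}.
\end{equation}
Hence, as $p\to\infty$,
\[
D_0(L_p,L_p)\sim\frac{p}{e\ln p},\qquad D_1(L_p,L_p)\sim\frac{2p}{e\ln p}.
\]
The second constant, which is the one in \eqref{eq:HJp}, can be found more accurately.

\begin{theorem}\label{thm:Lp}
For all sufficiently large $p$,
\[
\frac{2p}{e\ln(2p)}\le D_1(L_p,L_p)\le\frac{2p}{e\ln(2p)}\Big(1+\frac{C}{\ln^2p}\Big).
\]
\end{theorem}

Together with \eqref{eq:Hp} this shows that $D_1\le(1-c\,\omega(H_1))H_1$ in $L_p$. So the function $\omega$ in \eqref{eq:asymp} cannot be replaced by one of smaller order.

Next let $\beta\ge1$, and let $\Psi(x)=x$ for $x\le e$ and $\Psi(x)=\exp(\ln^\beta x)$ for $x\ge e$. The spaces $L_\Psi$ are those studied in \cite{CGL}. We claim that
\[
D_\kappa(\Psi,\Psi)\sim(e+\kappa)\frac{(\beta/e)^\beta}{\beta\ln\beta}\qquad\text{as }\beta\to\infty.
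\]
It suffices to check this for $H_\kappa$. Put $g(x)=\Psi^{-1}(e^x)=\exp(\min(x,x^{1/\beta}))$, $x=\ln v$ and $y=s(x+\ln s)$. The ratio in \eqref{eq:H} is
\[
\frac{g(x)+\kappa}{x+\ln s}\cdot\frac{y}{g(y)}.
\]
The choice $x=1$, $y=\beta^\beta$ gives the lower bound. The ratio is at most $2s$, so for the upper bound we may assume that $s\ge(\beta/e)^\beta/\beta^2$. The function $y/g(y)$ increases on $[1,\beta^\beta]$ up to the value $(\beta/e)^\beta$ and decreases afterwards. Therefore the first factor is at most $(e+\kappa+o(1))/(\beta\ln\beta)$ for $x\le\beta^3$, and at most $C\beta^{-3}$ for $\beta^3\le x\le\beta^\beta$. For $x\ge\beta^\beta$ the whole ratio is at most $2$. This proves the claim. In this example $D_1/D_0$ tends to $1+1/e$ rather than to $2$.

\begin{remark}
We do not obtain the exact value of $D_\kappa$ for a fixed space. In particular we do not know whether $D_1(L_p,L_p)=D_1^\R(L_p,L_p)$ for large $p$.
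\end{remark}

\section{Applications}\label{sec:appl}

\subsection{The best target space}\label{sec:target}

If \eqref{eq:cond} fails, one may ask how much integrability of $S$ remains. For a normalized $\Psi$ let $\rho(y)=y$ on $[0,1]$ and
\[
\rho(y)=\sup\big\{s\Psi^{-1}(v):\ s,v\ge1,\ (sv)^s\le y\big\},\qquad y\ge1.
\]
Then $\Psi^{-1}(y)\le\rho(y)\le y$ for $y\ge1$. Hence the least concave majorant $\bar\rho$ of $\rho$ is the inverse of a normalized Orlicz function, which we denote by $\Psi^\sharp$.

\begin{cor}\label{cor:target}
For every normalized Orlicz function $\Psi$ and all independent integrable random vectors,
\[
\|S\|_{\Psi^\sharp}\le C\big(\|S\|_1+\|M\|_\Psi\big).
\]
No smaller Orlicz space can be used on the left. More precisely, $cJ(\Psi^\sharp,\Phi)\le D_\kappa(\Psi,\Phi)\le CJ(\Psi^\sharp,\Phi)$ for every normalized $\Phi$.
\end{cor}

\subsection{The Kruglov property}

An r.i.\ space is said to have the Kruglov property if $\Pi_1$ maps it into itself. This is equivalent to $K_0(\cX,\cX)<\infty$, see \cite{AS05,AS10}. Theorems \ref{thm:orlicz} and \ref{thm:ri}, with Remark \ref{re:HJ}, immediately give the following.

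\begin{cor}
An r.i.\ space satisfies the Hoffmann-J{\o}rgensen inequality if and only if it has the Kruglov property. An Orlicz space $L_\Psi$ has this property if and only if $\Psi$ satisfies \eqref{eq:cond}.
\end{cor}

\subsection{Concentration for convex functions}\label{sec:convex}

Let $\Psi$ be an Orlicz function and $\Phi(x)=\Psi(x^2)$. By \cite[Proposition 4.7]{AK}, the condition \eqref{eq:cond} implies that there is $\gamma>0$ such that
\begin{equation}\label{eq:convex}
\p\big(|f(X)-\E f(X)|>t\big)\le2\exp\Big(-\frac{\gamma t^2}{(\E M)^2}\Big)+\frac{2}{\Phi(\gamma t/\|M\|_\Phi)+1}
\end{equation}
for all $t>0$, all $X=(X_1,\ldots,X_n)$ with independent real coordinates and $M\in L_\Phi$, and all convex $1$-Lipschitz $f\colon\R^n\to\R$. The converse was left open in \cite[Remark 4.9]{AK}, where it is posed for $\Psi$ of at most exponential growth. It holds without any growth assumption.

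\begin{prop}\label{prop:convex}
Suppose that for some $\gamma>0$ the inequality \eqref{eq:convex} holds whenever $f$ is the Euclidean norm and the $X_i$ are i.i.d.\ and bounded. Then $\Psi$ satisfies \eqref{eq:cond}.
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Main tools and auxiliary lemmas}

Apart from \eqref{eq:HJp} with $p=2$, we rely on two concentration inequalities. The first is due to Talagrand \cite[Theorem 1.4]{T96}, and we apply it to the pairs $(i,\xi_i)$. The second is the Poisson bound for self-bounding functions \cite[Theorem 6.12]{BLM}.

\begin{theorem}\label{thm:tools}
Let $\xi_1,\ldots,\xi_n$ be independent, let $\mathcal A$ be a countable family of sequences $g=(g_1,\ldots,g_n)$ of measurable real functions, and let $Z=\sup_{g\in\mathcal A}\sum_ig_i(\xi_i)$. There is a universal $C_0\ge1$ such that for all $t>0$ the following hold.
\begin{itemize}
\item[(i)] If all $|g_i|\le U$ and $\E\sup_{g\in\mathcal A}\sum_ig_i(\xi_i)^2\le V$, then
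\[
\p(Z\ge\E Z+t)\le C_0\exp\Big(-\frac{t}{C_0U}\ln\Big(1+\frac{tU}{V}\Big)\Big).
\]
\item[(ii)] If all $g_i$ take values in $[0,1]$, then $\p(Z\ge t)\le(e\,\E Z/t)^t$.
\end{itemize}
\end{theorem}

We also use symmetrization \cite[Lemma 6.3]{LT}: for independent centered $\xi_i$ and independent random signs $\varepsilon_i$,
\begin{equation}\label{eq:sym}
\E\max_i\|\xi_i\|\le\E\Big\|\sum_i\varepsilon_i\xi_i\Big\|\le2\,\E\Big\|\sum_i\xi_i\Big\|.
\end{equation}

The first lemma says that the far tail of a Poisson variable depends very little on its mean. This is why we can afford large losses in the intensity, although not in the size of the jumps.

\begin{lemma}\label{le:coupling}
Let $0<\mu\le1\le A$ and $L=\lceil(eA/\mu)^{2/\delta}\rceil$. If $Y$ takes nonnegative integer values and $\p(Y\ge j)\le(A/j)^j$ for all integers $j\ge1$, then $Y\preceq\lfloor(1+\delta)N_\mu\rfloor+L$.
\end{lemma}

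\begin{proof}
It suffices to show that $\p(Y\ge j)\le\p(N_\mu\ge k)$ for every integer $k\ge1$ and $j=\lfloor(1+\delta)(k-1)\rfloor+L+1$. As $L\ge2$, we have $j\ge(1+\delta)k$, and so $j-k\ge\delta j/2$. Since also $j\ge L$, we get $j^{j-k}\ge(eA/\mu)^j$. Therefore
\[
(A/j)^j\le e^{-j}\mu^jj^{-k}\le e^{-\mu}\mu^k/k!\le\p(N_\mu\ge k).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:intensity}
Let $0<\mu\le1\le\lambda$ and $\lambda/\mu\le2/\delta$. For every r.i.\ space $\cY$ and every integrable $f\ge0$,
\[
\|\Pi_\lambda f\|_\cY\le(1+\delta)\|\Pi_\mu f\|_\cY+L_\delta\|f\|_\cY.
\]
\end{lemma}

\begin{proof}
Write $T_k=f_1+\ldots+f_k$, $N=N_\mu$ and $N'=\lfloor(1+\delta)N\rfloor$. Since $\p(N_\lambda\ge j)\le(e\lambda/j)^j$, Lemma \ref{le:coupling} gives $\Pi_\lambda f\preceq T_{N'+L}$ for an integer $L\le L_\delta$. Hence $\|\Pi_\lambda f\|_\cY\le\|T_{N'}\|_\cY+L\|f\|_\cY$. By exchangeability, on $\{N\ge1\}$ we have
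\[
\E(T_N\mid N,T_{N'})=\frac{N}{N'}T_{N'}\ge\frac{T_{N'}}{1+\delta},
\]
while $T_{N'}=0$ on $\{N=0\}$. Thus $\|T_{N'}\|_\cY\le(1+\delta)\|T_N\|_\cY$.
\end{proof}

The next lemma gives the correct Poisson rate for bounded vectors. For identically distributed summands this rate is contained in Bousquet's inequality \cite{Bo}. The splitting used below is the one by which bounds of Bennett type are derived in \cite{Le}. We choose its level so that the unspecified constant $C_0$ does no harm.

\begin{lemma}\label{le:bounded}
Let $b>0$, and let $\xi_1,\ldots,\xi_n$ be independent centered random vectors with $\|\xi_i\|\le b$ and $\E\|\sum_i\xi_i\|\le2b\delta^{-2}$. Then
\[
\Big\|\sum_i\xi_i\Big\|\preceq(1+\delta)^2bN_1+L_\delta b.
\]
\end{lemma}

\begin{proof}
Assume that $b=1$. We have $Z:=\|\sum_i\xi_i\|=\sup_\phi\sum_i\phi(\xi_i)$, where $\phi$ runs over a countable subset of the unit ball of $F^*$. By \eqref{eq:HJp} with $p=2$ and \eqref{eq:sym},
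\[
\Sigma^2:=\E\sup_\phi\sum_i\phi(\xi_i)^2\le\E\Big\|\sum_i\varepsilon_i\xi_i\Big\|^2\le C\delta^{-4}.
\]
Put $\eta=\delta/(2C_0)$, $h(x)=\max(-\eta,\min(x,\eta))$ and $r(x)=x-h(x)$. Define
\[
Z_1=\sup_\phi\sum_i\big(h(\phi(\xi_i))-\E h(\phi(\xi_i))\big),\qquad Z_2=\sup_\phi\sum_i|r(\phi(\xi_i))|.
\]
Since the $\xi_i$ are centered, $\E h(\phi(\xi_i))=-\E r(\phi(\xi_i))$, and so
\[
|Z-Z_1|\le Z_2+\E Z_2.
\]
From $|r(x)|\le x^2/\eta$ we get $\E Z_2\le C\delta^{-5}$, and then also $\E Z_1\le C\delta^{-5}$.

The summands in $Z_1$ are bounded by $U=\delta/C_0$. As $|h(x)|\le|x|$, the expected supremum of the sum of their squares is at most $4\Sigma^2$. The summands in $Z_2$ lie in $[0,1]$. Theorem \ref{thm:tools} thus gives, for $j\ge1$,
\[
\p(Z_1\ge\E Z_1+\delta j)\le C_0(1+c\delta^6j)^{-j},\qquad\p(Z_2\ge j)\le(C\delta^{-5}/j)^j.
\]
Consequently, with $z=\E Z_1+\E Z_2\le C\delta^{-5}$,
\[
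\p\big(Z\ge z+(1+\delta)j\big)\le(C\delta^{-6}/j)^j.
\]
It remains to apply Lemma \ref{le:coupling} with $\mu=1$ to $Y=\lfloor(Z-z)_+/(1+\delta)\rfloor$ and to use $Z\le z+(1+\delta)(Y+1)$.
\end{proof}

Finally we describe a decomposition by conditioning. Let $A_i\in\sigma(X_i)$ be events with $q_i=\p(A_i)<1$, and let $\pi=\prod_i(1-q_i)$. We may assume that $X_i=(1-B_i)V_i+B_iW_i$. Here all the variables are independent, $B_i=\mathbf 1_{A_i}$, and $V_i$ and $W_i$ are distributed as $X_i$ conditioned on $A_i^c$ and on $A_i$, respectively. (If $q_i=0$, take $W_i=0$.) With $\mu_i=\E V_i$ and $\mu=\sum_i\mu_i$ we have
\begin{equation}\label{eq:decomp}
S=\mu+\sum_i(1-B_i)(V_i-\mu_i)+\sum_iB_i(W_i-\mu_i).
\end{equation}

\begin{lemma}\label{le:decomp}
In this setting, for every $I\subset\{1,\ldots,n\}$ and $r\ge1$,
\[
\sum_iq_i\le\ln\frac1\pi,\qquad\|\mu\|\le\frac{\|S\|_1}{\pi},\qquad\E\Big\|\sum_{i\in I}(V_i-\mu_i)\Big\|\le\frac{2\|S\|_1}{\pi},\qquad\sum_i\frac{\E\|X_i\|^r\mathbf 1_{A_i}}{1-q_i}\le\frac{\E M^r}{\pi}.
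\]
\end{lemma}

\begin{proof}
The first bound follows from $q_i\le-\ln(1-q_i)$. Restricting $S$ to the event that no $A_i$ occurs gives $\pi\,\E\|\sum_iV_i\|\le\|S\|_1$. The next two bounds follow from this by Jensen's inequality. For the last one, restrict $M^r$ to the disjoint events $A_i\cap\bigcap_{j\ne i}A_j^c$ and use independence.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:domination}]
We may assume that $w>0$. Since $\p(M\ge\tau)\ge1-\delta$, we have $\tau\le2w$. Put
\[
a=\kappa\tau+\delta w,\qquad b=\tau+a\le5w.
\]
We use \eqref{eq:decomp} with $A_i=\{\|X_i\|>\tau\}$. Then $\pi\ge\delta$, $\|V_i\|\le\tau$ and $\|\mu_i\|\le\tau$.

Let $I=\{i:\|\mu_i\|>a\}$. If $\kappa=1$, this set is empty. If $\kappa=0$, then $(1-q_i)\mu_i=-\E X_i\mathbf 1_{A_i}$, so Lemma \ref{le:decomp} gives $\sum_i\|\mu_i\|\le w/\delta$. In both cases $|I|\le\delta^{-2}$. Hence \eqref{eq:decomp} yields
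\[
\|S\|\le\frac w\delta+2\tau\delta^{-2}+\Big\|\sum_{i\notin I,\ B_i=0}(V_i-\mu_i)\Big\|+\sum_iY_i,\qquad Y_i=B_i(\|W_i\|+a).
\]
Condition on all the $B_i$ and $W_i$. The vectors in the third term are independent, centered and bounded by $b$. By Lemma \ref{le:decomp} the mean of this term is at most $2w/\delta\le2b\delta^{-2}$. So Lemma \ref{le:bounded} applies, and
\begin{equation}\label{eq:almost}
\|S\|\preceq(1+\delta)^2\Big(bN_1+\sum_iY_i\Big)+L_\delta w,
\end{equation}
where $N_1$ is independent of $(Y_i)$.

For a finite measure $\nu$ on $(0,\infty)$ let $P_\nu$ be the sum of the points of a Poisson process with intensity $\nu$. If $\nu(t,\infty)\le\nu'(t,\infty)$ for all $t\ge0$, then $P_\nu\preceq P_{\nu'}$. This is seen by writing both processes as images of one standard Poisson process under the inverses of the tail functions.

Define $\nu_i$ by $\nu_i(t,\infty)=-\ln\p(Y_i\le t)$ for $t\ge0$. The largest point of the corresponding process (taken to be $0$ if there is none) has the law of $Y_i$. Therefore $Y_i\preceq P_{\nu_i}$, and by independence
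\[
bN_1+\sum_iY_i\preceq P_\nu,
\]
where $\nu$ is the sum of the $\nu_i$ and of the unit mass at $b$. If $t\ge b$, then $t-a\ge\tau$, and so
\[
\nu(t,\infty)=-\ln\p(M\le t-a)\le\frac{\p(M>t-a)}{\p(M\le t-a)}\le\frac1\delta\,\p(M+a>t).
\]
If $0\le t<b$, then
\[
\nu(t,\infty)\le1+\ln\frac1\pi\le\frac1\delta\le\frac2\delta\,\p(M\ge\tau)\le\frac2\delta\,\p(M+a>t).
\]
Thus $P_\nu\preceq\Pi_{2/\delta}(M+a)$, and the theorem follows from \eqref{eq:almost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ri}]
Write $K,J,D^\R$ for the quantities attached to $(\cX,\cY)$ and $\kappa$. Testing \eqref{eq:HJgen} on a single bounded symmetric variable gives $J\le2D^\R$. Since $\p(\Pi_1f>t)\ge\frac12\p(f>t)$, \eqref{eq:dilation} gives $J\le2K$. So we may assume that $J<\infty$.

\emph{Upper bound.} In the notation of Theorem \ref{thm:domination} let $f=\max(M,\tau)$. Then $\essinf f\ge\tau$ and $\p(f>t)\le\p(M>t)/(1-\delta)$ for all $t$. By \eqref{eq:dilation}, $\|f\|_\cX\le\|M\|_\cX/(1-\delta)$. As $\|N_1\|_\cY\le K$, we obtain
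\[
\|\Pi_1(M+\kappa\tau+\delta w)\|_\cY\le\frac{K\|M\|_\cX}{1-\delta}+\delta Kw.
\]
Moreover $w\le\|S\|_1+\|M\|_\cX$ and $\|M+\kappa\tau+\delta w\|_\cY\le J\|M\|_\cX+3w$. Theorem \ref{thm:domination} and Lemma \ref{le:intensity} now give
\begin{equation}\label{eq:upper}
\|S\|_\cY\le K\|M\|_\cX+(C\delta K+L_\delta J)\big(\|S\|_1+\|M\|_\cX\big).
\end{equation}

\emph{Lower bound.} We use Poisson approximation, as in \cite{Br,AS10}. Let $f\ge0$ satisfy $\|f\|_\cX\le1$, and put $a=\essinf f\le1$. By the Fatou property it is enough to consider bounded $f$. Below, copies $f_i$ of $f$, Bernoulli variables $B_i$ and signs $\varepsilon_i$ are all independent.

For $\kappa=1$ let $\p(B_i=1)=\delta/n$, and consider the $2n$ variables
\begin{equation}\label{eq:test}
X_i=B_if_i-(1-B_i)a,\qquad X_{n+i}=a,\qquad i\le n.
\end{equation}
Their sum $S=\sum_iB_i(f_i+a)$ converges in law to $\Pi_\delta(f+a)$ as $n\to\infty$.

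For $\kappa=0$ let $\p(B_i=1)=2\delta/n$ and $X_i=\varepsilon_iB_if_i$. Now $S$ converges in law to the difference of two independent copies of $\Pi_\delta f$. The second copy vanishes with probability at least $e^{-\delta}$. So by \eqref{eq:dilation} the norm of the limit is at least $e^{-\delta}\|\Pi_\delta f\|_\cY$.

In both cases $\|S\|_1\le2\delta$, and $M\preceq f$ by the union bound. By lower semicontinuity, $\|\Pi_\delta(f+\kappa a)\|_\cY\le e^\delta(1+2\delta)D^\R$. Lemma \ref{le:intensity} with $\lambda=1$ and $\mu=\delta$ gives
\begin{equation}\label{eq:lower}
K\le(1+C\delta)D^\R+L_\delta J.
\end{equation}

\emph{Choice of $\delta$.} For $\delta=1/2$, the bounds \eqref{eq:upper}, \eqref{eq:lower} and $J\le2\min(K,D^\R)$ yield the analogue of \eqref{eq:order}. Next, for every $t\ge1/2$ there is $\delta\in(0,1/2]$ with
\begin{equation}\label{eq:delta}
\delta+L_\delta/t\le C\omega(t).
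\end{equation}
Indeed, if $t$ exceeds a suitable universal constant, take $\delta=C'\omega(t)$ with $C'$ so large that $L_\delta\le\sqrt{t+16}$. Otherwise take $\delta=1/2$. Using \eqref{eq:delta} with $t=K/J$ in \eqref{eq:upper} and \eqref{eq:lower}, we obtain the analogues of \eqref{eq:asymp} and \eqref{eq:refined}.
\end{proof}

To pass to Theorem \ref{thm:orlicz} we compute the norm of the Kruglov operator between Orlicz spaces.

\begin{lemma}\label{le:KH}
Let $\Psi,\Phi$ be normalized Orlicz functions with $J=J(\Psi,\Phi)<\infty$. Then $K=K_\kappa(\Psi,\Phi)$ and $H=H_\kappa(\Psi,\Phi)$ satisfy
\[
K\le(1+\delta)H+L_\delta J,\qquad H\le(1+C\delta)K+L_\delta J.
\]
\end{lemma}

\begin{proof}
For the first inequality assume that $H<\infty$. Let $x\ge0$ and $y\ge e$ satisfy $x+\ln y\le y$. Then $s=y/(x+\ln y)$ lies in $[1,y]$, and $(se^x)^s\le e^y$. So by \eqref{eq:H},
\begin{equation}\label{eq:linear}
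\Psi^{-1}(e^x)+\kappa\le H\,\Phi^{-1}(e^y)\,\frac{x+\ln y}{y}.
\end{equation}
The right-hand side is affine in $x$, which will allow us to add up jumps of different sizes.

Let $f\ge0$, $\|f\|_\Psi\le1$, and $g=f+\kappa\essinf f$. Then $\|g\|_\Phi\le2J$, $\essinf f\le1$ and $\p(f>t)\le1/\Psi(t)$. We can therefore realize independent copies $g_j$ of $g$ so that
\[
g_j\le\Psi^{-1}(e^{x_j})+\kappa,
\]
where the $x_j$ are independent standard exponential variables. Let $N=N_1$ be independent of them. Put $y_0=(4/\delta)^{8/\delta}$ and
\[
Y=\min\Big\{y\ge y_0:\ \sum_{j\le N}(x_j+\ln y)\le(1+\delta)y\Big\}.
\]
On $\{Y=y_0\}$ we have $N\le2y_0$. Since $1+\delta<2$, there is always at most one $j\le N$ with $x_j+\ln Y>Y$. Applying \eqref{eq:linear} with $y=Y$ to all the other indices, we get
\begin{equation}\label{eq:three}
\sum_{j\le N}g_j\le\sum_{j\le2y_0}g_j+\max_{j\le N}g_j+(1+\delta)H\,\Phi^{-1}(e^Y)\ind{Y>y_0}.
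\end{equation}
By the union bound $\max_{j\le N}g_j\preceq g$. So the first two terms together have $\Phi$-norm at most $(2y_0+1)\cdot2J\le L_\delta J$.

For the last term let $\theta=1-\delta/4$ and $y\ge y_0$. Then $\theta(1+\delta)\ge1+\delta/2$ and
\[
\E e^{\theta(x_1+\ln y)}=\frac4\delta\,y^{1-\delta/4}\le\frac{\delta y}{4}.
\]
By the exponential Chebyshev inequality,
\[
\p(Y>y)\le\p\Big(\sum_{j\le N}(x_j+\ln y)>(1+\delta)y\Big)\le e^{-\theta(1+\delta)y+\delta y/4}\le e^{-(1+\delta/4)y}.
\]
It follows that
\[
\E e^Y\ind{Y>y_0}\le\Big(1+\frac4\delta\Big)e^{-\delta y_0/4}\le1.
\]
This means that $\|\Phi^{-1}(e^Y)\ind{Y>y_0}\|_\Phi\le1$. Now \eqref{eq:three} gives the first inequality.

For the second one fix $s,v\ge1$ and put $u=\Psi^{-1}(v)\ge1$. By \eqref{eq:J}, the number $R=(u+\kappa)/\Phi^{-1}((sv)^s)$ is at most $2J$. We have to bound $sR$, so we may assume that $k=\lfloor s\rfloor\ge2$. Let $f$ equal $u$ with probability $\delta/v$ and $1-\delta$ otherwise. Then $\E\Psi(f)\le1$, and $g=f+\kappa\essinf f$ satisfies
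\[
(1-\delta)(u+\kappa)N_{2/v}\preceq\Pi_{2/\delta}\,g.
\]
Writing $N_{2/v}$ as a sum of $k$ independent Poisson variables with equal means, we see that
\[
\p(N_{2/v}\ge k)\ge\big(1-e^{-2/(kv)}\big)^k\ge(kv)^{-k}\ge(sv)^{-s}.
\]
Hence, by Lemma \ref{le:intensity},
\[
(1-\delta)kR\le\|\Pi_{2/\delta}\,g\|_\Phi\le(1+\delta)K+L_\delta J.
\]
Since $sR\le kR+2J$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orlicz}]
Taking $s=1$ in \eqref{eq:H} and using \eqref{eq:J}, we get $J\le2H$. Also $J\le2D^\R$, so we may assume that $J<\infty$. By Lemma \ref{le:KH}, the estimates \eqref{eq:upper} and \eqref{eq:lower} remain valid with $H$ in place of $K$. The choice $\delta=1/2$ gives \eqref{eq:order}. The choice \eqref{eq:delta} with $t=H/J$ gives \eqref{eq:asymp} and \eqref{eq:refined}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Put $\ell=\ln(2p)$ and $\Lambda=2p/(e\ell)$. Throughout the proof $p$ is large.

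\emph{Lower bound.} Let $k=\lceil p/\ell\rceil$ and $\lambda=k/(2p)$. Take the variables \eqref{eq:test} with $f=a=1$ and $\p(B_i=1)=\lambda/n$, and let $n\to\infty$. Using $k!\le ek(k/e)^k$, we obtain
\[
D_1(L_p,L_p)\ge\frac{2\|N_\lambda\|_p}{1+2\lambda}\ge\frac{2k}{1+2\lambda}\Big(\frac{e^{-\lambda}\lambda^k}{k!}\Big)^{1/p}\ge\Lambda\,\frac{e^{1/\ell}}{1+1/\ell}\Big(1-\frac{C\ell}{p}\Big)\ge\Lambda.
\]

\emph{Upper bound.} Assume that $\|M\|_p=1$ and put $m=\|S\|_1$. By \eqref{eq:refined} and \eqref{eq:Hp},
\[
\|S\|_p\le\Lambda\big(1+C\epsilon_p(1+m)\big).
\]
This is at most $\Lambda(1+m)$ unless $m\le C\epsilon_p$. So from now on $m\le C\epsilon_p$, and in particular $m$ is small.

We use \eqref{eq:decomp} with $A_i=\{\|X_i-\E X_i\|>1/3\}$. By \eqref{eq:sym} and Markov's inequality, $1-\pi\le12m\le1/2$. Lemma \ref{le:decomp} then gives $q:=\sum_iq_i\le24m$ and $\|\mu\|\le2m$. We also have $\|V_i-\mu_i\|\le2/3$ and $\|\mu_i\|\le\|V_i\|_p\le2^{1/p}$. Put $u=1+p^{-1/2}$ and $b=u+2^{1/p}$, so that $2\le b\le2+2p^{-1/2}$. Then $\|S\|\le R+T+Q$, where
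\[
R=\Big\|\mu+\sum_i(1-B_i)(V_i-\mu_i)\Big\|,\quad T=\sum_iB_i\min(\|W_i-\mu_i\|,b),\quad Q=\sum_i\|X_i\|\ind{\|X_i\|>u}.
\]
We will twice use the following consequence of $x^p\le(p/(e\theta))^pe^{\theta x}$, valid for $Y\ge0$ and $\theta>0$:
\begin{equation}\label{eq:laplace}
\|Y\|_p\le\frac{p}{e\theta}\big(\E e^{\theta Y}\big)^{1/p}.
\end{equation}

First consider $Q$. Let $G$ be the number of $i$ with $\|X_i\|>u$. We have $\p(M>u)\le u^{-p}\le1/2$. Lemma \ref{le:decomp}, applied to the events $\{\|X_i\|>u\}$, gives $\E G\le2u^{-p}$ and $\sum_i\E\|X_i\|^p\ind{\|X_i\|>u}\le2$. By H\"older's inequality and independence,
\[
\E Q^p\le\sum_i\E\,G^{p-1}\|X_i\|^p\ind{\|X_i\|>u}\le2\,\E(1+G)^p.
\]
For $\theta=p\ln u$ we have $\E e^{\theta G}\le\exp(u^p\E G)\le e^2$. So \eqref{eq:laplace} gives $\|Q\|_p\le C\sqrt p$.

Next consider $T$. Let $E_i$ be the event that $B_i=1$ and all the other $B_j$ vanish. Then $q_i(1-q)\le\p(E_i)\le q_i$. On $E_i$ the mean of $S$ with respect to $(V_j)$ equals $W_i-\mu_i+\mu$. By Jensen's inequality,
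\[
m\ge\sum_i\p(E_i)\big(\E\|W_i-\mu_i\|-2m\big)\ge(1-q)\E T-2mq.
\]
Thus $\E T\le m+Cm^2$. Let $t\in\{1,2\}$ and $\theta=\ln(2p/t)/b\le\ell/2$. The summands of $T$ are independent and lie in $[0,b]$, so
\[
\ln\E e^{\theta T}\le\frac{e^{\theta b}-1}{b}\,\E T\le\frac pt\,(m+Cm^2).
\]

Finally, condition on all the $B_i$ and $W_i$. Lemmas \ref{le:decomp} and \ref{le:bounded}, with $\delta=1/2$ and the bound $2/3$, show that conditionally $R\preceq\frac32N_1+C$. Hence the conditional mean of $e^{\theta R}$ is at most $\exp(C\theta+e^{3\theta/2})\le\exp(Cp^{3/4})$.

Applying \eqref{eq:laplace} to $R+T$, we arrive at
\[
\|S\|_p\le\frac{bp}{e(\ell-\ln t)}\exp\Big(\frac{m+Cm^2}{t}+Cp^{-1/4}\Big)+C\sqrt p\le\Lambda\exp\Big(\frac{\ln t}{\ell}+\frac mt+Cm^2+\frac{C}{\ell^2}\Big).
\]
If $m\le2/\ell$, take $t=1$ to get $\|S\|_p\le\Lambda(1+m)(1+C\ell^{-2})$. If $m>2/\ell$, take $t=2$. The exponent is then at most $\frac12(1+\ln2)m+Cm^2\le\ln(1+m)$, so that $\|S\|_p\le\Lambda(1+m)$.
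\end{proof}

\subsection{Proofs of results from Section \ref{sec:appl}}

\begin{proof}[Proof of Corollary \ref{cor:target}]
By the definition of $\rho$, the number $h=H_0(\Psi,\Phi)\ge1$ equals $\sup_{y\ge1}\rho(y)/\Phi^{-1}(y)$. Suppose it is finite. Since $\Phi^{-1}(y)\ge y$ on $[0,1]$, the function $h\Phi^{-1}$ is a concave majorant of $\rho$ on $[0,\infty)$, and so it majorizes $\bar\rho$. Thus, finite or not, $h=\sup_{y\ge1}\bar\rho(y)/\Phi^{-1}(y)$. By \eqref{eq:J}, $h\le J(\Psi^\sharp,\Phi)\le2h$. Now \eqref{eq:order} gives the second assertion, and the first is its special case $\Phi=\Psi^\sharp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
Let $\Psi(u)\ge1$ and let $k\ge5$ be an integer. We test \eqref{eq:convex} at a level higher than $u$, which makes its Gaussian term negligible. Put $v=k\Psi(u)$ and $z=\Psi^{-1}(v)\ge u$. Let $X_1,\ldots,X_k$ be independent, equal to $\sqrt z$ with probability $1/(kv)$ and to $0$ otherwise. For the Euclidean norm $f$ we have
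\[
\|M\|_\Phi\le1,\qquad\E M\le\sqrt z/v,\qquad\E f(X)\le\sqrt z.
\]
With probability $(kv)^{-k}$ we have $f(X)=\sqrt{kz}$. So \eqref{eq:convex} with $t=\sqrt{kz}/2$ yields
\[
(kv)^{-k}\le2e^{-\gamma kv^2/4}+\frac{2}{\Psi(\gamma^2kz/4)}.
\]
Since $v\ge k$, the first term on the right is at most $\frac12(kv)^{-k}$ once $k$ exceeds a constant depending only on $\gamma$. For such $k$,
\[
\Psi(\gamma^2ku/4)\le4\big(k^2\Psi(u)\big)^k.
\]
Take $k=\lceil4s/\gamma^2\rceil$. For all $s$ larger than a constant depending only on $\gamma$ we get $\Psi(su)\le(s\Psi(u))^{3k}$, which implies \eqref{eq:cond}.
\end{proof}

\end{document}
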